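\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\dist}{dist}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb R}\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}\newcommand{\bK}{\mathbb K}
\newcommand{\sF}{\mathscr F}\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}\newcommand{\sD}{\mathscr D}
\newcommand{\sP}{\mathscr P}\newcommand{\sB}{\mathscr B}
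\newcommand{\mA}{\mathsf A}\newcommand{\ma}{\mathsf a}
\newcommand{\mB}{\mathsf B}\newcommand{\mE}{\mathsf E}
\newcommand{\mG}{\mathsf G}\newcommand{\mH}{\mathsf H}
\newcommand{\mK}{\mathsf K}\newcommand{\mN}{\mathsf N}
\newcommand{\mP}{\mathsf P}\newcommand{\mS}{\mathsf S}
\newcommand{\mZ}{\mathsf Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\oOmega}{\overline\Omega}\newcommand{\oP}{\overline P}
\newcommand{\stab}{\Longrightarrow_{\sG_T}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}
\title{Strong relaxed dynamics with jumps and without separability}
\author{Claude}
\date{Autonomous unpublished manuscript}

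\begin{abstract}
Kotlov characterized the assignments of states to relaxed inputs of a controlled diffusion that strict controls can approximate jointly, ground-stably in law. For ordinary relaxed controls, that representation assumes separability and the approximation of all finite families. We extend the characterization to controlled jumps and settle the role of both assumptions.

Separability can be removed. On any class of relaxed controls, finite-family approximation is equivalent to representation by a single noise with labels in a cube $[0,1]^\kappa$, and we find the least infinite $\kappa$. The finite-family assumption can rarely be weakened. For $k\ge2$, approximation of $k$ inputs at a time implies approximation of $k+1$ inputs exactly when $k\ge3$, jumps are present, and they reveal nothing except their times. In particular, no bounded family size suffices for Brownian noise.
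\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(\Omega,\sG_T,\bG,P)$ be a stochastic basis on $[0,T]$, the \emph{ground basis}. It supports a Brownian motion $W$ of dimension $d\ge1$ and a Poisson random measure $N$ with compensator $\di t\,\nu(\di e)$. Here $\nu$ is a $\sigma$-finite measure, possibly zero, on a Polish space $\mE$. A \emph{strict control} $u$ is a predictable process with values in a Polish space $\mA$ that has at least two points. Together with a \emph{system} $\mS=(m,x_0,b,\sigma,c)$, it determines the state $X=X^{u;\mS}$ through
\begin{equation}\label{eq:strict}
\di X_t=b(t,X_t,u_t)\,\di t+\sigma(t,X_t,u_t)\,\di W_t+\int_\mE c(t,X_{t-},u_t,e)\,\widetilde N(\di t,\di e),\qquad X_0=x_0 .
\end{equation}
A \emph{relaxed control} $\rho$ takes values in the probability measures on $\mA$. A \emph{parametrization} writes $\rho_t$ as the law of $\pi_t(r)$, where the \emph{label} $r$ is uniformly distributed on a cube $\Lambda$.

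For $\nu=0$, Kotlov~\cite{K} asked how to assign states to all relaxed inputs on one extension of the ground basis so that finite families are \emph{approximable}. This means that their Young measures and states are $\sG_T$-stable limits of strict ones. The limit prescribes the joint Young measure for parametrized controls, but only the individual Young measures for ordinary relaxed controls. In the parametrized case, the answer in~\cite{K} is that all states solve an equation driven by one cylindrical Brownian motion. In the ordinary case, such an equation is obtained on classes of controls that satisfy a separability condition and whose finite families are all approximable.

We answer the question for general $\nu$ and arbitrary classes of controls. The relevant dynamics is
\begin{equation}\label{eq:labeled}
\begin{aligned}
\di X_t={}&\int_\Lambda b(t,X_t,\pi_t(r))\,\di r\,\di t+\int_\Lambda\sigma(t,X_t,\pi_t(r))\,\mB(\di t,\di r)\\
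&+\int_{\mE\times\Lambda}c(t,X_{t-},\pi_t(r),e)\,\widetilde\mN(\di t,\di e,\di r),\qquad X_0=x_0 .
\end{aligned}
\end{equation}
Its driver is a \emph{labeled noise} (Definition~\ref{def:noise}). The cylindrical Brownian motion $\mB$ in $L^2(\Lambda;\bR^d)$ equals $W$ on the constants. The measure $\mN$ attaches a uniform label to each atom of $N$. This label is independent of the strict past and the ground information at the jump time, taken together.

\subsection{Main results}
An assignment on ordinary relaxed controls is \emph{$k$-approximable} if all families of at most $k$ inputs are approximable. It is \emph{finitely approximable} if this holds for every $k$. As in~\cite{K}, such assignments are required to respect direct sums of systems.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{For an assignment on all parametrized relaxed controls over $[0,1]$, all pairs are approximable if and only if it is the solution map of \eqref{eq:labeled} for a labeled noise on the given space. This noise is unique, and all finite families are then approximable} (Theorems~\ref{thm:approx} and~\ref{thm:param}).
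\item \emph{An assignment on an arbitrary class of ordinary relaxed controls is finitely approximable if and only if, on a further extension, it is a solution map of \eqref{eq:labeled} with $\Lambda=[0,1]^\kappa$ for some cardinal $\kappa$. The least infinite $\kappa$ is the residual multiplicity of the assignment} (Theorem~\ref{thm:ordinary}). \emph{Every infinite cardinal occurs. On a separable probability space, $\Lambda=[0,1]$ always suffices.}
\item \emph{Let $k\ge2$. All $k$-approximable assignments on the full class of relaxed controls are $(k+1)$-approximable if and only if $k\ge3$, $\nu\neq0$, and the jumps are uninformative. In that case, $3$-approximable assignments are finitely approximable} (Theorem~\ref{thm:order}).
\end{enumerate}

If $\bG$ is generated by $(W,N)$ and $\nu\ne0$, the jumps are uninformative exactly when $\nu$ is concentrated at one point. For $\nu=0$, statement (i) is the characterization in \cite[Theorems~4.5 and~4.11]{K}. Statements (ii) and (iii) are new already for $\nu=0$. The former removes separability from \cite[Theorem~5.15 and Corollary~5.16]{K}. The latter shows that the finite-family hypothesis there cannot be replaced by any bounded family size. This remains so for assignments that depend continuously on the control (Proposition~\ref{prop:brownian}).

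\subsection{Key observation}
Ground-stable limits satisfy a martingale problem in which ground martingales appear among the test objects. After discounting, it consists of closed affine constraints on the joint action law. The joint laws with given marginals form a compact set. Tychonoff's theorem therefore selects consistent joint laws for any number of controls at once.

The two noises constrain these laws differently. Continuous martingales detect only the laws of pairs of actions. Pair laws can be consistent with a Gaussian model and realizable on every $k$ controls, yet fail to be realizable on $k+1$. A jump, on the other hand, displays a sample of the actions of all controls, so it does produce a joint law. Predictable strict controls can imitate that law provided it does not depend on ground information that arrives with the jump.

\subsection{Relation to existing work}
Relaxed controlled diffusions are classically described by martingale problems~\cite{EHJ} or martingale measures~\cite{EM}. Kushner~\cite{Ku} introduced relaxed Poisson measures for controlled jumps, and representations of point processes by Poisson measures go back at least to El Karoui and Lepeltier~\cite{EL}. For feedback policies, \eqref{eq:labeled} is the grid-sampling limit equation of Bender and Thuan~\cite{BT1,BT2}, who prove its well-posedness and the convergence of the sampled noises. The equation itself is thus not new. Our concern is to show that joint approximation forces it.

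The problem, and several tools, come from~\cite{K}. These tools are probe systems, the encoding of events by controls, the extraction of randomness from $W$ near time zero, and the use of compactness to glue couplings. The observation that a spanning class of controls determines the actions of all others is also taken from there. Lemma~\ref{lem:transfer} is a transfinite construction in the manner of Maharam~\cite{Ma}. The obstruction in Proposition~\ref{prop:brownian} is Yamada's variance condition for integer-valued variables~\cite{Ya}, known from the realizability problem for point processes~\cite{KLS}.

\subsection{Structure of paper}
Section~\ref{sec:2} defines labeled noise and identifies the characteristics of strict-state limits. Section~\ref{sec:3} passes from these characteristics to \eqref{eq:labeled}, and from \eqref{eq:labeled} back to strict controls. Sections~\ref{sec:4}, \ref{sec:5} and~\ref{sec:6} prove (i), (ii) and (iii), respectively. Section~\ref{sec:7} comments on the scope of the results.

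\subsection{Notation and conventions}
Filtrations, including generated ones, are complete and right-continuous. Objects keep their names when lifted to an extension. We write $\bG\hookrightarrow\bF$ if $\bG\subset\bF$ and all $\bG$-martingales are $\bF$-martingales. Put $\oOmega=\Omega\times[0,T]$ and $\oP=P\otimes\di t$, and let $\sP^\bF$ be the predictable $\sigma$-algebra. Stochastic integration is denoted by $\bullet$, predictable covariation by $[\cdot,\cdot]^{\mathrm p}$, and inner products by $\langle\cdot,\cdot\rangle$. We write $\mu(g)=\int g\,\di\mu$, $\col$ for vertical concatenation, and $\epsilon_1$ for the first basis vector of $\bR^d$. The symbol $\lesssim$ hides a deterministic constant.

A \emph{label space} is a cube $\Lambda=[0,1]^\kappa$, where $\kappa\ge1$ is a cardinal, with its product $\sigma$-algebra and product Lebesgue measure $\di r$. For countable $\kappa$ it is isomorphic to $[0,1]$ modulo null sets. A measurable Polish-valued map on a product depends on countably many coordinates, so each stochastic integral below involves only a separable space. For a function $h$ on $\Lambda$, put $\bar h=\int h\,\di r$.

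\section{Controls, labeled noise, and strict-state limits}\label{sec:2}

This section defines the inputs and the noise, and describes what a stable limit retains from \eqref{eq:strict}.

\subsection{Ground setting}
Fix a complete metric $d_\mA$ on $\mA$, points $\ma_0\ne\ma_1$, and a Lipschitz function $\chi:\mA\to[0,1]$ with $\chi(\ma_0)=0$ and $\chi(\ma_1)=1$. Write $|a|=d_\mA(a,\ma_0)$. Finite products $\mA^I$ carry the $\ell^2$-metric, and all results for $\mA$ apply to them.

Split $\mE$ into countably many Borel sets of finite measure. Let $(\tau_j)$ enumerate the successive jump times of the corresponding Poisson processes, and let $e_j$ be the mark at $\tau_j$. Statements about $\tau_j$ refer to the event $\{\tau_j\le T\}$, and we discard indices for which this event is null. For $\bG\hookrightarrow\bF$, put
\[
\sD_j=\sD_j^\bF:=\sF_{\tau_j-}\vee\sG_{\tau_j}.
\]
A $\oP$-null predictable set almost surely contains no $\tau_j$. If $\nu\ne0$, the converse holds as well.

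Let $\mK=\bR^d\oplus L^2(\nu)$, and fix an everywhere positive $v_*\in L^2(\nu)$. For $v=(v',v'')\in\mK$, put $Z(v)=v'^\top W+v''*\widetilde N$. By the Kunita--Watanabe decomposition, each bounded $\bG$-martingale $M$ has a $\bG$-predictable $v^M\in L^2(\oP;\mK)$ with
\begin{equation}\label{eq:vM}
\di[M,Z(v)]^{\mathrm p}_t=\langle v^M_t,v\rangle\,\di t,\qquad v\in\mK.
\end{equation}
This identity persists in every filtration in which $\bG$ is immersed.

\begin{definition}
A \emph{system} consists of $m\ge1$, $x_0\in L^1(\sG_0;\bR^m)$, and Borel coefficients $b(t,x,a)\in\bR^m$, $\sigma(t,x,a)\in\bR^{m\times d}$ and $c(t,x,a,e)\in\bR^m$. Put $\varsigma=(\sigma,c)$, regarded as a $\mK^m$-valued function of $(t,x,a)$. We require that $|b|+\|\varsigma\|\lesssim1+|x|+|a|$, and that $b$ and $\varsigma$ be Lipschitz in $(x,a)$, uniformly in $t$. The set of systems is $\cS$.
\end{definition}

The \emph{stack} of finitely many systems $(\mS^i)_{i\in I}$ is the system over $\mA^I$ whose $i$th block is $\mS^i$ with action $a_i$. Using the same action in every block gives the \emph{direct sum} $\oplus_i\mS^i\in\cS$. For bounded Lipschitz $g:\mA\to\bR$ and $v\in\mK$, the \emph{probe} $\mP(g,v)$ is the system with $m=1$, $x_0=0$, $b=0$ and $\varsigma=g(a)v$.

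Let $\cQ(\bF)$ be the set of predictable probability kernels $\rho$ on $\mA$, modulo $\oP$-null sets, such that $E[(\int_0^T\rho_t(|\cdot|^2)\,\di t)^{1/2}]<\infty$. Strict controls are required to satisfy $\delta_u\in\cQ(\bF)$. Let $\cR_\Lambda(\bF)$ be the set of $\sP^\bF\otimes\sB(\Lambda)$-measurable maps $\pi$ into $\mA$ such that $\rho^\pi_t:=(\pi_t)_\#\di r$ belongs to $\cQ(\bF)$. Every relaxed control has a parametrization over $[0,1]$ by \cite[Lemma~4.22]{Ka}. A finite family $\Pi=(\pi^i)_{i\in I}$ is regarded as one parametrized control with values in $\mA^I$.

The \emph{Young measure} of $\rho$ is $\eta^\rho=\di t\,\rho_t(\di a)$, and $\eta^u$, $\eta^\pi$ are those of $\delta_u$, $\rho^\pi$. They lie in the Polish space $\cY(\mA)$ of measures on $[0,T]\times\mA$ with time marginal $\di t$ and finite second moment, with the Wasserstein distance $\cW_2$. A random $\eta\in\cY(\mA)$ generates a filtration through its restrictions to $[0,t]\times\mA$, and it has a predictable disintegration in that filtration \cite[Lemma~2.6]{K}. States take values in $D([0,T];\bR^m)$ with the Skorokhod $J_1$ topology, which is the uniform topology on continuous paths.

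Three kinds of controls will recur. For an interval $C\subset[0,1]$, the parametrized control $\pi^C$ equals $\ma_1$ on $C$ and $\ma_0$ elsewhere. The measure $\beta_p=p\delta_{\ma_1}+(1-p)\delta_{\ma_0}$ is also regarded as a constant relaxed control. Finally, take times $s_l<T$ and events $F_l\in\sF_{s_l}$, $1\le l\le n$. Their \emph{encoding control} is $\beta_{p_t}$, with parametrization $\pi^{[0,p_t]}$, where $p_t=\sum_l2^{-l}1_{F_l}1_{\{t>s_l\}}$. By right-continuity, the filtration generated by its Young measure contains $F_l$ at time $s_l$.

\subsection{Labeled noise}
Let $\mH_0$ be the subspace of centered functions in $L^2(\Lambda;\bR^d)$.

\begin{definition}\label{def:noise}
A \emph{labeled noise} over $\Lambda$ is defined in a filtration $\bF$ with $\bG\hookrightarrow\bF$. It consists of
\begin{enumerate}[label=(\alph*)]
\item a cylindrical $\bF$-Brownian motion $\mB$ in $L^2(\Lambda;\bR^d)$ such that $\mB(v)=v^\top W$ for constant $v$ and $\mB|_{\mH_0}$ is independent of $\sG_T$;
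\item $\sF_{\tau_j}$-measurable labels $R_j\in\Lambda$ with $\Law(R_j\mid\sD_j)=\di r$.
\end{enumerate}
\end{definition}

When $\bG\hookrightarrow\bF$, an $\bF$-Brownian motion is independent of $\sG_T$ if and only if its covariation with every local $\bG$-martingale vanishes \cite[Lemma~3.3]{K}. We use both forms of this condition.

By (b), the measure $\mN=\sum_j\delta_{(\tau_j,e_j,R_j)}$ has compensator $\di t\,\nu(\di e)\,\di r$. For $h=(h',h'')$ in $\mH:=L^2(\Lambda;\mK)$, put $\mZ(h)=\mB(h')+h''*\widetilde\mN$. Integrals of predictable $\mH$-valued processes satisfy
\begin{equation}\label{eq:isometry}
\di[h\bullet\mZ,\tilde h\bullet\mZ]^{\mathrm p}_t=\langle h_t,\tilde h_t\rangle\,\di t .
\end{equation}
The martingale part of \eqref{eq:labeled} is $\varsigma(\cdot,X_-,\pi)\bullet\mZ$.

Given $\bG\hookrightarrow\bF$, adjoin a cylindrical Brownian motion $\mB'$ in $\mH_0$ and uniform variables $U_j\in\Lambda$, independent of each other and of $\sF_T$. The \emph{standard extension} $\widehat\bF$ is generated by $\bF$, $\mB'$ and the processes $U_j1_{[\tau_j,T]}$.

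\begin{lemma}\label{lem:extension}
We have $\bF\hookrightarrow\widehat\bF$, and $\mB'$ is $\widehat\bF$-Brownian. An $\sF_T\vee\sigma(U_j)$-measurable variable has the same conditional law given $\sD_j^{\widehat\bF}$ as given $\sD_j^\bF$. In particular, $W$, $\mB'$ and $(U_j)$ define a labeled noise.
\end{lemma}

\begin{proof}
The filtration $\widehat\bF$ lies in an independent initial enlargement of $\bF$, and also in one of the filtration of $\mB'$. This gives the first two claims. Since $\tau_j>0$, the $\sigma$-algebra $\widehat\sF_{\tau_j-}$ is generated, up to null sets, by the events $F\cap\{t<\tau_j\}$ with $F$ in the unaugmented $\sigma$-algebra at time $t$. These events do not involve $U_j$. Hence
\[
\sD^\bF_j\subset\sD_j^{\widehat\bF}\subset\sD_j^\bF\vee\sigma(\mB',U_l:l\ne j),
\]
and the added variables are independent of $\sF_T\vee\sigma(U_j)$.
\end{proof}

\begin{lemma}\label{lem:law}
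All labeled noises over $\Lambda$ have the same conditional law given $\sG_T$. Let $\sH_t$ be the completion of $\sG_t\vee\sigma(\mZ_s(h):s\le t,\ h\in\mH)$. Then $\sF_t$ and $\sH_T$ are conditionally independent given $\sH_t$.
\end{lemma}

\begin{proof}
We first show that, for bounded $\bG$-martingales $M$ and $h\in\mH$,
\begin{equation}\label{eq:MZ}
\di[M,\mZ(h)]^{\mathrm p}_t=\langle v^M_t,\bar h\rangle\,\di t .
\end{equation}
By \eqref{eq:vM}, we may assume $\bar h=0$. The Brownian component then contributes nothing. By density, we may take the jump component $h''$ bounded and supported on marks in a set of finite measure. Then $[M,\mZ(h)]=\sum_{\tau_j\le\cdot}\Delta M_{\tau_j}h''(R_j,e_j)$ has integrable variation, and its $j$th term is centered given $\sD_j$. It is therefore a martingale, which proves \eqref{eq:MZ}.

Let $h$ now be a deterministic $\mH$-valued step function of time. Put $w=(\mathrm ih',e^{\mathrm ih''}-1)$, extend inner products bilinearly, and let $\cE$ be the stochastic exponential of $w\bullet\mZ$. It equals $\exp(\mathrm ih\bullet\mZ)$ times a nonvanishing deterministic function that depends only on $h$. Fix $t$ and $F\in\sF_t$. For $s\ge t$, put $K_s=1_F\cE_s/\cE_t$ and $K'_s=E[K_s\mid\sG_s]$. Then $K'$ is a bounded $\bG$-martingale on $[t,T]$. By \eqref{eq:MZ} and \eqref{eq:vM},
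\[
E[M_T(K'_T-K'_t)]=E\int_t^TK_s\langle v^M_s,\bar w_s\rangle\,\di s=E\Big[M_T\int_t^TK'_{s-}\bar w_s\,\di Z_s\Big].
\]
Since $M$ is arbitrary, $\di K'=K'_-\bar w\,\di Z$. Thus $K'_T=P[F\mid\sG_t]\,\overline\cE_{t,T}$, where $\overline\cE_{t,T}$ is the stochastic exponential of $\bar w\bullet Z$ over $(t,T]$. As $F$ is arbitrary,
\[
E[\xi\cE_T\mid\sF_t]=\cE_t\,E[\xi\overline\cE_{t,T}\mid\sG_t],\qquad\xi\in L^\infty(\sG_T).
\]
For $t=0$, this determines the conditional characteristic functions of $\mZ$. For general $t$, the right side is $\sH_t$-measurable. The variables $\xi\cE_T$ are total in $L^2(\sH_T)$, so the conditional independence follows.
\end{proof}

\begin{proposition}\label{prop:wellposed}
For a labeled noise and $(\pi,\mS)\in\cR_\Lambda(\bF)\times\cS$, equation \eqref{eq:labeled} has a unique c\`adl\`ag adapted solution $X^{\pi;\mS}$. Controls that agree up to a stopping time have states that agree up to that time. If $\int_0^T\!\int_\Lambda d_\mA(\pi^n_t,\pi_t)^2\,\di r\,\di t\to0$ in probability, then $\eta^{\pi^n}\to\eta^\pi$ in probability and $X^{\pi^n;\mS}\to X^{\pi;\mS}$ uniformly in probability. The same holds for \eqref{eq:strict}.
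\end{proposition}

\begin{proof}
Restrict to $\{|x_0|\le n\}$ and stop when $\int_0^\cdot\rho^\pi_t(|\cdot|^2)\,\di t$ reaches $n$. By \eqref{eq:isometry}, Picard iteration in $L^2$ then gives the first two claims. For the third, stop when $\int_0^\cdot\!\int d_\mA(\pi^n_t,\pi_t)^2\,\di r\,\di t$ reaches $\varepsilon$. The inequalities of Doob and Gr\"onwall bound the expected squared uniform distance of the stopped states by a multiple of $\varepsilon$. The Young measures are compared by coupling them at equal times and labels.
\end{proof}

\subsection{Stable convergence and characteristics}
For Polish-valued variables on extensions of the ground space, $X_n\stab X$ means that $E[\xi f(X_n)]\to E[\xi f(X)]$ for all $\xi\in L^\infty(\sG_T)$ and all bounded continuous $f$. We use the following known facts.
\begin{enumerate}[label=(S\arabic*)]
\item A tight sequence has a stably convergent subsequence, with its limit on an extension \cite{JM}.
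\item Let $\Phi(\omega,x)$ be Polish-valued and $\sG_T\otimes\sB$-measurable. If $X_n\stab X$ and $\Phi(\omega,\cdot)$ is almost surely continuous at $X$, then $\Phi(\cdot,X_n)\stab\Phi(\cdot,X)$ \cite[Theorem~2.16]{JM}.
\item If $X_{l,n}\stab X_l$ for each $l$ and $X_l\stab X$, then $X_{l_n,n}\stab X$ for some $l_n\to\infty$ \cite[Lemma~2.11]{K}.
\end{enumerate}
A \emph{strict sequence} consists of strict controls $u^n$ in filtrations $\bK^n$, on arbitrary extensions, with $\bG\hookrightarrow\bK^n$. For the rest of this section, fix a system and omit it from the notation.

\begin{lemma}\label{lem:tight}
If the Young measures of a strict sequence are tight, so are its states.
\end{lemma}

\begin{proof}
The processes $A^n=\int_0^\cdot(1+|u^n_t|^2)\,\di t$ are continuous images of the $\eta^{u^n}$, so they are tight in $C[0,T]$. Stopping $A^n$ at a high level and applying Gr\"onwall's inequality shows that $\|X^{u^n}\|_\infty$ is bounded in probability. Over $[s,t]$, the variation of the drift and the increment of the predictable quadratic variation are $\lesssim(1+\|X^{u^n}\|_\infty^2)(A^n_t-A^n_s)$. Lenglart's inequality now verifies Aldous's criterion \cite[Theorem~VI.4.5]{JS}.
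\end{proof}

For $f\in C_b^\infty(\bR^m)$, define the following functions of $(t,x,a)$:
\begin{align*}
\cA f&=b^\top\nabla f+\tfrac12\operatorname{tr}(\sigma\sigma^\top\nabla^2f)+\int_\mE\big(f(x+c)-f(x)-c^\top\nabla f\big)\,\di\nu,\\
\nabla_\varsigma f&=\big(\sigma^\top\nabla f,\ f(x+c)-f(x)\big)\in\mK .
\end{align*}
Both are continuous in $(x,a)$. Let $\eta=\di t\,\rho_t(\di a)\in\cY(\mA)$ with $\rho$ predictable in some $\bF\supset\bG$, and let $Y$ be c\`adl\`ag and adapted. From now on, coefficients without arguments are evaluated at $(t,Y_{t-},a)$. For a bounded $\bG$-martingale $M$, put $G_t(a)=M_{t-}\cA f+\langle v^M_t,\nabla_\varsigma f\rangle$.

\begin{definition}
The pair $(\rho,Y)$ solves the \emph{ground martingale problem} in $\bF$ if $Y_0=x_0$ and $Mf(Y)-\int_0^\cdot\rho_t(G_t)\,\di t$ is a local $\bF$-martingale for all such $f$ and $M$.
\end{definition}

Discounting removes the localization. Put $\vartheta_t(a)=1+|Y_{t-}|^2+|a|^2+\|v^M_t\|^2$ and $\Theta=\int_0^\cdot\rho_t(\vartheta_t)\,\di t$, and define
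\begin{equation}\label{eq:V}
V_t=e^{-\Theta_t}M_tf(Y_t)-\int_0^t\rho_s(\zeta_s)\,\di s,\qquad\zeta_s=e^{-\Theta_s}\big(G_s-M_{s-}f(Y_{s-})\vartheta_s\big).
\end{equation}
Since $|\zeta|\lesssim e^{-\Theta}\vartheta$, the process $V$ is bounded by a constant that does not depend on $(\rho,Y)$. By integration by parts, the ground martingale problem holds if and only if $Y_0=x_0$ and every $V$ is a martingale.

\begin{proposition}\label{prop:limit}
Suppose that $(\eta^{u^n},X^{u^n})\stab(\eta,Y)$ for a strict sequence. Then $(\rho,Y)$ solves the ground martingale problem in the filtration generated by $\bG$, $\eta$ and $Y$, where $\eta=\di t\,\rho_t(\di a)$.
\end{proposition}

\begin{proof}
By It\^o's formula and \eqref{eq:vM}, each strict pair solves the problem in $\bK^n$. Stable convergence gives $Y_0=x_0$.

Regard $V_t$ as a function of the ground point, a Young measure and a path. Fix a ground point with $\int_0^T\|v^M_s\|^2\,\di s<\infty$, and let $(\mu_n,y_n)\to(\mu,y)$. Then $y_n\to y$ boundedly and almost everywhere. Because the time marginal is fixed, $\mu_n\to\mu$ stably over $([0,T],\di s)$ \cite[Corollary~2.9]{JM}. Moreover, $1+|a|^2+\|v^M_s\|^2$ is uniformly integrable for $(\mu_n)$. Hence $\Theta$ converges pointwise and boundedly, and then so does the integral in \eqref{eq:V}. Thus $V_t$ is continuous at $(\mu,y)$ whenever $y$ is continuous at $t$ or $t=T$.

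Take $s_1,\dots,s_l\le s<t$ outside the countable set of fixed discontinuities of $Y$ in $(0,T)$. Let $\xi\in L^\infty(\sG_s)$, and let $\Phi$ be bounded and continuous, for the narrow topology in its first argument. By (S2), the martingale identity passes to the limit:
\[
E\big[\xi\,\Phi(\eta|_{[0,s]\times\mA},Y_{s_1},\dots,Y_{s_l})(V_t-V_s)\big]=0 .
\]
A monotone class argument and the right-continuity of $V$ finish the proof.
\end{proof}

\begin{definition}
The process $Y$ \emph{has the characteristics of} $(\rho,\mS)$ in $\bF$ if $\bG\hookrightarrow\bF$ and the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item The process $L=Y-x_0-\int_0^\cdot\rho_t(b)\,\di t$ is a local martingale null at zero. Its continuous part satisfies $\di[L^c]_t=\rho_t(\sigma\sigma^\top)\,\di t$, and $\di[L^c,M]_t=\rho_t(\sigma)\,\di[W,M]_t$ for every local $\bG$-martingale $M$.
\item The process $Y$ jumps only at the $\tau_j$, and $\Law(\Delta Y_{\tau_j}\mid\sD_j)=c(\tau_j,Y_{\tau_j-},\cdot,e_j)_\#\rho_{\tau_j}$.
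\end{enumerate}
\end{definition}

Compensating the squared jumps shows that $L$ is then locally square integrable. Its coordinates and the rows of $\varsigma$ satisfy
\begin{equation}\label{eq:angle}
\di[L^l,L^{l'}]^{\mathrm p}_t=\rho_t\big(\langle\varsigma^l,\varsigma^{l'}\rangle\big)\,\di t .
\end{equation}

\begin{lemma}\label{lem:char}
If $(\rho,Y)$ solves the ground martingale problem in $\bF$, then $Y$ has the characteristics of $(\rho,\mS)$ in $\bF$.
\end{lemma}

\begin{proof}
The choice $f=1$ gives $\bG\hookrightarrow\bF$. Next take $M=1$ and trigonometric $f$. By \cite[Theorem~II.2.42 and Proposition~II.2.29]{JS}, $L$ is a local martingale with the stated $[L^c]$. Moreover, the jump measure of $Y$ is compensated by the image of $\di t\,\rho_t(\di a)\,\nu(\di e)$ under $(t,c)$, restricted to nonzero jumps. Put
\[
O^f=f(Y)-f(x_0)-\int_0^\cdot\rho_t(\cA f)\,\di t-\rho(\nabla_\varsigma f)\bullet Z .
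\]
By integration by parts and \eqref{eq:vM}, $[M,O^f]$ is a local martingale for every bounded $\bG$-martingale $M$.

If $M$ is continuous, this bracket vanishes. Letting $f$ equal a coordinate function on large balls gives the second identity in (C1). The identity extends to continuous local $\bG$-martingales by localization. Both of its sides vanish for purely discontinuous ones.

Now take $\xi\in L^\infty(\sG_{\tau_j})$, and let $M$ be $\xi1_{[\tau_j,T]}$ minus its $\bG$-compensator. The compensator is continuous and bounded, because $\tau_j$ is a jump time of a Poisson process. Then $[M,O^f]=\xi\Delta O^f_{\tau_j}1_{[\tau_j,T]}$ is a bounded martingale. Hence $E[H_{\tau_j}\xi\Delta O^f_{\tau_j};\tau_j\le T]=0$ for bounded $\bF$-predictable $H$. The variables $H_{\tau_j}\xi$ generate $\sD_j$, and
\[
\Delta O^f_{\tau_j}=f(Y_{\tau_j})-\int_\mA f\big(Y_{\tau_j-}+c(\tau_j,Y_{\tau_j-},a,e_j)\big)\,\rho_{\tau_j}(\di a).
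\]
This proves the conditional law in (C2). It follows that the jumps of $Y$ at the $\tau_j$ account for the whole compensator found above. So there are no other jumps.
\end{proof}

\section{Representation and strict approximation}\label{sec:3}

We show that the characteristics determine a common labeled noise for a family of any size. We then use this to approximate solutions of \eqref{eq:labeled} by strict states.

\subsection{A common noise for an arbitrary family}

\begin{lemma}\label{lem:transfer}
Let $\xi$ be a random element of an arbitrary measurable space, and let $\gamma=(\gamma_\alpha)_{\alpha\in J}$ be any family of Polish-valued variables. There is a measurable map $\Psi$ such that $(\xi',\Psi(\xi',U))$ has the law of $(\xi,\gamma)$ whenever $\xi'$ has the law of $\xi$ and $U$ is an independent uniform element of $[0,1]^J$.
\end{lemma}

\begin{proof}
Well-order $J$. By \cite[Lemma~4.22]{Ka}, the conditional law of $\gamma_\alpha$ given $(\xi,(\gamma_{\alpha'})_{\alpha'<\alpha})$ is the image of Lebesgue measure under $f_\alpha(\xi,(\gamma_{\alpha'})_{\alpha'<\alpha},\cdot)$ for some measurable $f_\alpha$. Define recursively
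\[
\Psi_\alpha(x,u)=f_\alpha\big(x,(\Psi_{\alpha'}(x,u))_{\alpha'<\alpha},u_\alpha\big).
\]
By transfinite induction, $\Psi_\alpha$ is a measurable function of $x$ and $(u_{\alpha'})_{\alpha'\le\alpha}$, and the two laws agree on the coordinates up to $\alpha$. At limit stages one uses that finite-dimensional marginals determine a law on a product $\sigma$-algebra.
\end{proof}

\begin{theorem}\label{thm:rep}
Let $(\pi^i,\mS^i)_{i\in I}$ be a family in $\cR_\Lambda(\bF)\times\cS$ of any cardinality, and let $Y^i$ be c\`adl\`ag adapted processes. Suppose that, for every finite $J\subset I$, the process $\col_{i\in J}Y^i$ has in $\bF$ the characteristics of the kernel $((\pi^i)_{i\in J})_\#\di r$ and the stack of $(\mS^i)_{i\in J}$. Then the standard extension of $\bF$ carries a labeled noise over $\Lambda$ such that $Y^i=X^{\pi^i;\mS^i}$ for all $i$.
\end{theorem}

\begin{proof}
\step{Step 1. The Brownian part.}
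Let $\alpha$ run over the coordinates of all the $Y^i$. Let $L^{\alpha,c}$ be the continuous martingale part of coordinate $\alpha$, and let $w^\alpha_t\in L^2(\Lambda;\bR^d)$ be the corresponding row of $\sigma^i(t,Y^i_{t-},\pi^i_t(\cdot))$. Put $\mathring w^\alpha=w^\alpha-\bar w^\alpha$ and $\mathring L^\alpha=L^{\alpha,c}-\bar w^\alpha\bullet W$. By (C1),
\[
\di[\mathring L^\alpha,\mathring L^{\alpha'}]_t=\langle\mathring w^\alpha_t,\mathring w^{\alpha'}_t\rangle\,\di t,
\]
and each $\mathring L^\alpha$ has zero covariation with all local $\bG$-martingales.

Consider finite sums $\sum_\alpha\xi^\alpha\mathring w^\alpha$ with bounded predictable $\xi^\alpha$ and square-integrable terms. Let $\cV$ be their closure in the Bochner space $L^2(\oOmega,\sP^\bF,\oP;\mH_0)$. The rule $\sum\xi^\alpha\mathring w^\alpha\mapsto\sum\xi^\alpha\bullet\mathring L^\alpha$ extends to an isometry $\cI$ from $\cV$ into the continuous square-integrable martingales, and $\di[\cI(w),\cI(w')]_t=\langle w_t,w'_t\rangle\,\di t$.

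The space $\cV$ is invariant under multiplication by bounded predictable processes. Hence any element of $\cV$ and any element of $\cV^\perp$ are orthogonal in $\mH_0$ at $\oP$-almost every point. Let $Q$ be the orthogonal projection onto $\cV$. Regarding $h\in\mH_0$ as a constant process, put
\begin{equation}\label{eq:B}
\mB(h)=\cI(Qh)+(h-Qh)\bullet\mB',
\end{equation}
and let $\mB(v)=v^\top W$ on the constants. The pointwise orthogonality gives $[\mB(h),\mB(h')]_t=t\langle h,h'\rangle$. Both terms of \eqref{eq:B} have zero covariation with local $\bG$-martingales, so Definition~\ref{def:noise}(a) holds.

For $w\in\cV$, we have $\di[\cI(w),\mB(h)]_t=\langle w_t,h\rangle\,\di t$. Therefore $\cI(w)-w\bullet\mB$ has zero quadratic variation. Taking $w=\mathring w^\alpha1_{\{\|\mathring w^\alpha\|\le n\}}$ and letting $n\to\infty$ gives $L^{\alpha,c}=w^\alpha\bullet\mB$.

\step{Step 2. The labels.}
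Fix $j$ and condition on $\{\tau_j\le T\}$. Let $\omega_j$ be the identity map into $(\Omega,\sD_j^\bF)$. The map
\[
\Gamma(\omega,r)=\big(c^i(\tau_j,Y^i_{\tau_j-},\pi^i_{\tau_j}(r),e_j)\big)_{i\in I}
\]
is $\sD^\bF_j\otimes\sB(\Lambda)$-measurable. By (C2), $\xi'=(\omega_j,(\Delta Y^i_{\tau_j})_{i\in I})$ has the same law as $\xi=(\omega_j,\Gamma(\omega_j,r))$, where $r$ is uniform and independent of $\omega_j$. Apply Lemma~\ref{lem:transfer} with $\gamma=r$, and put $R_j=\Psi(\xi',U_j)$. Then $R_j$ is $\widehat\sF_{\tau_j}$-measurable and uniform given $\sD_j^\bF$. Also, $\Delta Y^i_{\tau_j}=\Gamma^i(\omega_j,R_j)$ almost surely for each $i$. Lemma~\ref{lem:extension} gives Definition~\ref{def:noise}(b).

The purely discontinuous martingale part of $Y^i$ now has the same jumps as $c^i(\cdot,Y^i_-,\pi^i,\cdot)*\widetilde\mN$, so the two coincide. Together with Step~1, this is \eqref{eq:labeled}.
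\end{proof}

\subsection{Strict approximation}

\begin{theorem}\label{thm:approx}
Fix a labeled noise over $\Lambda$ in $\bF$. For every finite family $\Pi=(\pi^i)_{i\in I}$ in $\cR_\Lambda(\bF)$ and all systems $(\mS^i)_{i\in I}$, there are $\bG$-predictable controls $U^n=(u^{n,i})_{i\in I}$, each with finite range, such that
\[
\big(\eta^{U^n},\col_{i\in I}X^{u^{n,i};\mS^i}\big)\stab\big(\eta^\Pi,\col_{i\in I}X^{\pi^i;\mS^i}\big).
\]
\end{theorem}

\begin{proof}
By stacking, it suffices to treat one input $(\pi,\mS)$. It depends on countably many label coordinates, so we may take $\Lambda=[0,1]$. By (S3), the pairs $(\eta^\pi,X^\pi)$ for which the claim holds are closed under stable limits.

\step{Step 1. Deterministic controls.}
Let $\phi:[0,T]\times[0,1]\to\mA$ be constant on the cells of a finite rectangular grid. Put $u^{n,\phi}_t=\phi_t(\theta_n(t))$, where $\theta_n(t)$ is the fractional part of $nt/T$. Since $\di t\,\delta_{\theta_n(t)}(\di r)\to\di t\,\di r$, we have $\eta^{u^{n,\phi}}\to\eta^\phi$. We claim that
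\begin{equation}\label{eq:det}
X^{u^{n,\phi}}\stab X^\phi .
\end{equation}
By Lemma~\ref{lem:tight} and (S1), it is enough to identify subsequential limits. By Proposition~\ref{prop:limit}, Lemma~\ref{lem:char} and Theorem~\ref{thm:rep}, each such limit solves \eqref{eq:labeled} for $\phi$ and some labeled noise. Picard iteration expresses the solution as a measurable function of $x_0$ and the noise, and this function depends only on their joint law. By Lemma~\ref{lem:law}, the limit has the same conditional law given $\sG_T$ as $X^\phi$. This proves \eqref{eq:det}. By stacking, \eqref{eq:det} holds jointly for finitely many such controls and systems.

\step{Step 2. Reduction to elementary controls.}
Consider controls of the following form. There are times $0<t_1<\dots<t_{q+1}=T$ and a finite set $D$ of step functions $[0,1]\to\mA$. We have $\pi=\ma_0$ on $[0,t_1]$ and $\pi=\varphi_l$ on $(t_l,t_{l+1}]$, where $\varphi_l$ is $D$-valued and $\sF_{t_l}$-measurable. These controls are dense for the convergence in Proposition~\ref{prop:wellposed}, by the usual approximation of predictable processes; see \cite[Lemma~3.7(i)]{K}. So we may assume that $\pi$ has this form.

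Each $\phi\in D^q$ defines a deterministic control as in Step~1. Stopping at the first $t_l$ with $\varphi_l\ne\phi_l$ shows that
\begin{equation}\label{eq:select}
(\eta^\pi,X^\pi)=(\eta^\phi,X^\phi)\quad\text{on }\{\varphi=\phi\},\qquad\text{where }\varphi=(\varphi_1,\dots,\varphi_q).
\end{equation}

\step{Step 3. Controls adapted to the noise.}
Suppose that each $\varphi_l$ is $\sH_{t_l}$-measurable. Up to null sets, $\sH_t$ is generated by $\sG_t$ and the events $\{\mZ_s(1_Cv)\le y\}$. Here $s\le t$, $C$ is an interval, $v\in\mK$, and $y$ is not an atom of the law of $\mZ_s(1_Cv)$. After a further approximation, $\varphi_l$ is determined by finitely many events of these two kinds with $t=t_l$.

Now $\mZ(1_Cv)$ is the state of the deterministic input $(\pi^C,\mP(\chi,v))$. Define $\varphi^n_l$ by the same rule as $\varphi_l$, with these states replaced by their approximations from Step~1. Then $\varphi_l^n$ is $\sG_{t_l}$-measurable. Hence the control $u^n$ that equals $u^{n,\phi}$ on $\{\varphi^n=\phi\}$ is $\bG$-predictable, and it satisfies the analogue of \eqref{eq:select}. Apply \eqref{eq:det} jointly to all $\phi\in D^q$ and to the probes. The selection rule is almost surely locally constant at the limit, so (S2) gives the claim.

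\step{Step 4. General elementary controls.}
We use the randomization from the proof of \cite[Proposition~3.9]{K}. Order $D^q$ lexicographically, and let $\Psi(\omega,\cdot):(0,1)\to D^q$ be the quantile function of $\Law(\varphi\mid\sH_T)$. Its first $l$ letters form the quantile function of $\Law(\varphi_1,\dots,\varphi_l\mid\sH_T)$. This kernel is $\sH_{t_l}$-measurable by Lemma~\ref{lem:law}.

For $\varepsilon<t_1$, let $U_\varepsilon$ be the standard normal distribution function evaluated at $W^1_\varepsilon/\sqrt\varepsilon$. Step~3 applies to $\varphi^\varepsilon=\Psi(\cdot,U_\varepsilon)$. The variable $U_\varepsilon$ is uniform, $\sF_\varepsilon$-measurable and independent of $\sF_0$. Since $E[\xi\mid\sF_\varepsilon]\to E[\xi\mid\sF_0]$ in $L^1$ for bounded $\xi$, it converges $\sH_T$-stably to an independent uniform variable. As $\Psi(\omega,\cdot)$ is a step function, (S2) over $\sH_T$ gives
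\[
E[\xi;\varphi^\varepsilon=\phi]\longrightarrow E[\xi;\varphi=\phi],\qquad\xi\in L^\infty(\sH_T).
\]
Each $X^\phi$ is $\sH_T$-measurable. By \eqref{eq:select}, the Young measure and state associated with $\varphi^\varepsilon$ therefore converge $\sG_T$-stably to $(\eta^\pi,X^\pi)$.
\end{proof}

\begin{corollary}\label{cor:char}
Let $\rho\in\cQ(\bF)$, and let $Y$ have the characteristics of $(\rho,\mS)$ in $\bF$. Then $(\eta^{u^n},X^{u^n;\mS})\stab(\eta^\rho,Y)$ for some $\bG$-predictable strict controls $u^n$.
\end{corollary}

\begin{proof}
Parametrize $\rho$ over $[0,1]$, and apply Theorems~\ref{thm:rep} and~\ref{thm:approx}.
\end{proof}

\section{Parametrized state assignments}\label{sec:4}

When all parametrized controls are available, the noise can be read off from the states without extending the space. Fix any filtered extension $\bF$ of the ground basis, and take $\Lambda=[0,1]$.

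\begin{definition}
A \emph{parametrized state assignment} attaches to each $(\pi,\mS)\in\cR_\Lambda(\bF)\times\cS$ a c\`adl\`ag adapted process $Y^{\pi;\mS}$ of the dimension specified by $\mS$. A finite family $(\pi^i,\mS^i)_{i\in I}$ is \emph{approximable} if some strict sequence $U^n=(u^{n,i})_{i\in I}$ satisfies
\[
\big(\eta^{U^n},\col_{i\in I}X^{u^{n,i};\mS^i}\big)\stab\big(\eta^\Pi,\col_{i\in I}Y^{\pi^i;\mS^i}\big).
\]
\end{definition}

\begin{theorem}\label{thm:param}
For a parametrized state assignment, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every pair of inputs is approximable.
\item Every finite family of inputs is approximable by $\bG$-predictable controls.
\item We have $\bG\hookrightarrow\bF$, and there is a labeled noise in $\bF$ with $Y^{\pi;\mS}=X^{\pi;\mS}$ for all $(\pi,\mS)$.
\end{enumerate}
The noise in \textup{(c)} is unique: each $\mB(h)$ and each $R_j$ is determined almost surely.
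\end{theorem}

\begin{proof}
Theorem~\ref{thm:approx} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear. Assume (a). By Proposition~\ref{prop:limit}, each pair of states solves the ground martingale problem for the kernel $(\pi,\pi')_\#\di r$. It does so in the subfiltration of $\bF$ generated by $\bG$, the joint Young measure and the two states, which we call the pair's filtration. Thus (C1), (C2) and \eqref{eq:angle} hold there.

\step{Step 1. Single states in $\bF$.}
Let $s<T$ and $F\in\sF_s$, and pair $(\pi,\mS)$ with the encoding control of $F$. Test functions of the first block give $E[1_F(V_t-V_s)]=0$ for $t>s$, where $V$ is any process \eqref{eq:V} built from $(\rho^\pi,Y^{\pi;\mS})$. By Lemma~\ref{lem:char}, $\bG\hookrightarrow\bF$ and $Y^{\pi;\mS}$ has the characteristics of $(\rho^\pi,\mS)$ in $\bF$.

\step{Step 2. Construction of the noise.}
For an interval $C$ and $v\in\mK$, let $Y(C,v)$ be the state assigned to $(\pi^C,\mP(\chi,v))$. It is a square-integrable $\bF$-martingale. By \eqref{eq:angle} for pairs,
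\begin{equation}\label{eq:gram}
E[Y_T(C,v)Y_T(C',v')]=T\langle1_Cv,1_{C'}v'\rangle .
\end{equation}
Hence $1_Cv\mapsto Y(C,v)$ extends to a continuous linear map on $\mH$. Let $\mB$ be its restriction to $L^2(\Lambda;\bR^d)$. By (C2), the martingales $\mB(h)$ are continuous. By (C1), $[\mB(h),\mB(h')]_t=t\langle h,h'\rangle$ and $[\mB(h),M]=\bar h^\top[W,M]$ for local $\bG$-martingales $M$. Therefore Definition~\ref{def:noise}(a) holds.

Put $\xi_j(r)=\Delta Y_{\tau_j}([0,r],v_*)/v_*(e_j)$. By Step~1, $\xi_j(r)\in\{0,1\}$ and $P[\xi_j(r)=1\mid\sD_j^\bF]=r$. By (C2) for pairs, almost surely,
\[
\xi_j(r)\le\xi_j(r')\quad(r\le r'),\qquad\Delta Y_{\tau_j}([0,r],v)=v(e_j)\xi_j(r)\quad(v\in L^2(\nu)).
\]
Let $R_j$ be the infimum of the rational $r\in[0,1]$ with $\xi_j(r)=1$. It is uniform given $\sD_j^\bF$, and $\xi_j(r)=1_{\{R_j\le r\}}$ almost surely. We have obtained a labeled noise $\mZ$.

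For $v\in L^2(\nu)$, the martingales $Y([0,r],v)$ and $\mZ(1_{[0,r]}v)$ are purely discontinuous and have the same jumps. By linearity,
\begin{equation}\label{eq:probeZ}
Y(C,v)=\mZ(1_Cv)\qquad\text{for all intervals $C$ and all }v\in\mK .
\end{equation}
Any noise in (c) must satisfy \eqref{eq:probeZ}, which proves uniqueness.

\step{Step 3. The state equation.}
Predictable covariations depend on the filtration, so we compare expectations instead. Fix $(\pi,\mS)$. Let $L$ be a coordinate of the local martingale in (C1), and let $w_t\in\mH$ be the corresponding row of $\varsigma(t,Y^{\pi;\mS}_{t-},\pi_t(\cdot))$. Let $\tau$ be the first time, capped at $T$, at which $\int_0^\cdot\|w_t\|^2\,\di t$ reaches a given level. Both $L_\tau$ and $(w\bullet\mZ)_\tau$ have second moment $E\int_0^\tau\|w_t\|^2\,\di t$.

Let $h=1_Cv$, and pair $(\pi,\mS)$ with $(\pi^C,\mP(\chi,v))$. In the pair's filtration, $\tau$ is a stopping time. Also, $\langle w,h\rangle$ has a predictable version there, since it is the integral of $\langle\varsigma^l(t,Y^{\pi;\mS}_{t-},a),v\rangle\chi(a')$ against the pair's kernel, where $l$ is the chosen row. By \eqref{eq:angle} and \eqref{eq:probeZ},
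\[
E\big[L_\tau\,(\langle w,h\rangle\bullet\mZ(h))_\tau\big]=E\int_0^\tau\langle w_t,h\rangle^2\,\di t .
\]
The stochastic integral is the same in both filtrations. Sum this identity over $h=2^{n/2}1_Cv$, where $C$ runs over the dyadic intervals of length $2^{-n}$ and $v$ over the first $n$ vectors of an orthonormal basis of $\mK$ (all of them if there are fewer). Letting $n\to\infty$ gives $E[L_\tau(w\bullet\mZ)_\tau]=E\int_0^\tau\|w_t\|^2\,\di t$. Thus $L_\tau=(w\bullet\mZ)_\tau$, and raising the level gives $L=w\bullet\mZ$. This is \eqref{eq:labeled}.
\end{proof}

\section{Ordinary relaxed controls without separability}\label{sec:5}

For ordinary relaxed controls, the joint action laws are not given and must be constructed. Fix a filtered extension $\bF$ and a nonempty class $\cC\subset\cQ(\bF)$.

\subsection{Joint action laws}

\begin{definition}
A \emph{state assignment on $\cC$} attaches to each $(\rho,\mS)\in\cC\times\cS$ a c\`adl\`ag adapted process $Y^{\rho;\mS}$ of the dimension specified by $\mS$, in such a way that $Y^{\rho;\mS\oplus\mS'}=\col(Y^{\rho;\mS},Y^{\rho;\mS'})$. A finite family $(\rho^i,\mS^i)_{i\in I}$ is \emph{approximable} if some strict sequence $(u^{n,i})_{i\in I}$ satisfies
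\[
\big((\eta^{u^{n,i}})_{i\in I},\col_{i\in I}X^{u^{n,i};\mS^i}\big)\stab\big((\eta^{\rho^i})_{i\in I},\col_{i\in I}Y^{\rho^i;\mS^i}\big).
\]
\end{definition}

The \emph{filtration of a family} of inputs is generated by $\bG$, their individual Young measures and their states. The assignment \emph{generates} $\bF$ if the filtration of $\cC\times\cS$ agrees with $\bF$ on $[0,T)$. This can always be arranged by shrinking $\bF$. For $\cC=\cQ(\bF)$ it holds automatically, because of the encoding controls.

The next lemma is the counterpart of \cite[Lemma~5.3]{K} in the presence of jumps.

\begin{lemma}\label{lem:kernel}
Let $(\rho^i,\mS^i)_{i\in I}$ be an approximable finite family with filtration $\bF'$, and put $Y=\col_iY^{\rho^i;\mS^i}$. There is an $\bF'$-predictable kernel $\lambda$ on $\mA^I$, with marginals $\rho^i$, such that $(\lambda,Y)$ solves the ground martingale problem of the stacked system in $\bF'$.
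\end{lemma}

\begin{proof}
The joint Young measures $\eta^{U^n}$ of the approximating controls are tight. Indeed, the elements of $\cY(\mA^I)$ whose marginals lie in given compact sets form a compact set. By (S1) and Lemma~\ref{lem:transfer}, along a subsequence, $\eta^{U^n}$ and the strict states converge stably to $(\widehat\eta,Y)$. Here $\widehat\eta$ is defined on an extension of the given space and has marginals $\eta^{\rho^i}$. By Proposition~\ref{prop:limit}, the martingale problem holds for $\widehat\eta$ in a filtration that contains $\bF'$.

Disintegrate the measure $\Gamma\mapsto E\int1_\Gamma(\omega,t,a)\,\widehat\eta(\di t,\di a)$ on $\sP^{\bF'}\otimes\sB(\mA^I)$ as $\oP(\di z)\lambda_z(\di a)$. The marginals of $\lambda$ are the $\rho^i$. Since $|a|^2=\sum_i|a_i|^2$, the process $\Theta$ in \eqref{eq:V} depends only on these marginals. For $F\in\sF'_s$, the quantity $E[1_F(V_t-V_s)]$ therefore depends on the joint kernel only through the integral of $1_F1_{(s,t]}\zeta$. This integrand is $\sP^{\bF'}\otimes\sB(\mA^I)$-measurable. So the quantity vanishes for $\lambda$, as it does for $\widehat\eta$.
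\end{proof}

A \emph{coupling} of $\cC$ is a family of $\bF$-predictable kernels $\lambda^I$ on $\mA^I$, indexed by the finite sets $I\subset\cC$. We require that $\lambda^{\{\rho\}}=\rho$, and that $\lambda^I$ project to $\lambda^J$ almost everywhere whenever $J\subset I$. A coupling is \emph{admissible} if, for every $I$ and all systems $(\mS^\rho)_{\rho\in I}$, the process $\col_{\rho\in I}Y^{\rho;\mS^\rho}$ has in $\bF$ the characteristics of $\lambda^I$ and the stacked system. By taking direct sums, this also covers families in which a control is repeated.

\begin{proposition}\label{prop:coupling}
An admissible coupling of $\cC$ exists in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The assignment is finitely approximable and generates $\bF$.
\item The assignment is the restriction of a $(k+1)$-approximable one on $\cQ(\bF)$, and $|\cC|\le k$.
\end{enumerate}
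\end{proposition}

\begin{proof}
Let $\mathfrak P_I$ be the set of predictable kernels on $\mA^I$ with marginals $\rho\in I$, modulo null sets. Give it the topology generated by the integrals against $\oP(\di z)\lambda_z(\di a)$ of bounded $\sP^\bF\otimes\sB(\mA^I)$-measurable functions that are continuous in $a$. These measures have a fixed marginal on $\oOmega$ and tight marginals on $\mA^I$, and they form a closed set. Hence $\mathfrak P_I$ is compact and Hausdorff \cite[Theorem~2.8]{JM}. Projections are continuous. By Tychonoff's theorem, the couplings form a compact subset of $\prod_I\mathfrak P_I$.

For finite $I$, systems $(\mS^\rho)_{\rho\in I}$, test objects $f$ and $M$, times $s<t$, and an event $F$, impose on $\lambda^I$ the constraint
\begin{equation}\label{eq:constraint}
E[1_F(V_t-V_s)]=0 .
\end{equation}
In case (a), $F$ ranges over the events known at time $s$ in the filtration of some finite family. In case (b), it ranges over $\sF_s$.

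The integrand $\zeta$ is the same for all elements of $\mathfrak P_I$ and is continuous in $a$. It is dominated by a multiple of $e^{-\Theta}\vartheta$. This is a finite sum of integrable functions, each involving at most one action coordinate. As the marginals are fixed, $\zeta$ is uniformly integrable over $\mathfrak P_I$. Each constraint is therefore closed.

Take finitely many constraints, and let $I$ be the set of controls they involve. Attach to each $\rho\in I$ the direct sum of all systems used with it. In case (a), include here the finitely many inputs that generate the events $F$. In case (b), add one more input, whose control encodes these events. The resulting family is approximable, and its filtration contains each event at the required time. Lemma~\ref{lem:kernel} gives a kernel whose marginal on $\mA^I$ satisfies the chosen constraints. Extend it to a coupling by making all controls outside $I$ independent.

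By compactness, some coupling satisfies all the constraints \eqref{eq:constraint}. Every $V$ is then an $\bF$-martingale; in case (a), this uses a monotone class argument and right-continuity. The initial conditions hold by Lemma~\ref{lem:kernel}, and Lemma~\ref{lem:char} gives admissibility.
\end{proof}

\subsection{Common labels and their minimal number}
Suppose that an admissible coupling exists. For $\rho\in\cC$ and bounded Lipschitz $g$, the \emph{residual martingale}
\[
\mathring L^{\rho,g}=Y^{\rho;\mP(g,\epsilon_1)}-\rho(g)\bullet W^1
\]
is continuous and square integrable.

\begin{definition}
A subclass $\cC_0\subset\cC$ \emph{spans} if every residual martingale is an $L^2$-limit of finite sums $\sum_l\xi^l\bullet\mathring L^{\rho^l,g_l}$, with $\rho^l\in\cC_0$ and $\xi^l$ bounded and predictable. The \emph{residual multiplicity} $\fm$ is the least infinite cardinal that bounds the size of some spanning subclass.
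\end{definition}

The class $\cC$ itself spans, so $\fm$ is always defined. The separability hypothesis of \cite[Definition~5.7]{K} implies $\fm=\aleph_0$.

\begin{theorem}\label{thm:ordinary}
Let a state assignment on $\cC$ generate $\bF$, and let $\kappa$ be an infinite cardinal. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The assignment is finitely approximable, and $\fm\le\kappa$.
\item There are $\bF$-predictable parametrizations $\pi^\rho$ of the $\rho\in\cC$ over $\Lambda=[0,1]^\kappa$, and a labeled noise over $\Lambda$ on an extension in which $\bF$ is immersed, such that
\[
Y^{\rho;\mS}=X^{\pi^\rho;\mS}\qquad\text{for all }(\rho,\mS)\in\cC\times\cS .
\]
\end{enumerate}
In particular, the assignment is finitely approximable if and only if \textup{(b)} holds for some $\kappa$. If $L^2(\sF_T)$ is separable, one may then take $\Lambda=[0,1]$.
\end{theorem}

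\begin{proof}
Assume (a), and take an admissible coupling from Proposition~\ref{prop:coupling}. For each countable subclass, Kolmogorov's theorem applies to the kernels outside one null set. Every measurable subset of $\oOmega\times\mA^\cC$ depends on countably many actions. We thus obtain a finite measure $\mu$ on this space with marginals $\oP(\di z)\lambda^I_z(\di a)$. By (C1),
\[
E\Big|\sum_l(\xi^l\bullet\mathring L^{\rho^l,g_l})_T\Big|^2=\int\Big|\sum_l\xi^l_z\big(g_l(a_{\rho^l})-\rho^l_z(g_l)\big)\Big|^2\,\mu(\di z,\di a).
\]
Let $\cC_0$ span, with $|\cC_0|\le\kappa$, and write $a^0=(a_\rho)_{\rho\in\cC_0}$. By the last identity, each $g(a_\rho)$ is an $L^2(\mu)$-limit of functions of $(z,a^0)$. Countably many bounded Lipschitz functions generate $\sB(\mA)$. Hence, for each $\rho\in\cC$, there is a measurable map $F^\rho$ with $a_\rho=F^\rho(z,a^0)$ $\mu$-almost everywhere.

Lemma~\ref{lem:transfer}, applied under $\mu/T$, gives a measurable $\Psi:\oOmega\times[0,1]^\kappa\to\mA^{\cC_0}$ such that $(z,\Psi(z,r))$ under $\oP\otimes\di r$ is distributed as $(z,a^0)$ under $\mu$. Put $\pi^\rho_z(r)=F^\rho(z,\Psi(z,r))$. Then $((\pi^\rho)_{\rho\in I})_\#\di r=\lambda^I$ almost everywhere, for each finite $I$. Theorem~\ref{thm:rep}, with index set $\cC\times\cS$, gives (b).

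Assume (b). Theorem~\ref{thm:approx} gives finite approximability. We have $\mathring L^{\rho,g}=w^{\rho,g}\bullet\mB$, where $w^{\rho,g}=(g\circ\pi^\rho-\rho(g))\epsilon_1$. For $\cC'\subset\cC$, let $\cV(\cC')$ be the closed span in $L^2(\oOmega,\sP^\bF,\oP;\mH_0)$ of the bounded predictable multiples of the $w^{\rho,g}$ with $\rho\in\cC'$. Let $Q$ be the projection onto $\cV(\cC)$, and let $(h_\alpha)_{\alpha<\kappa}$ be an orthonormal basis of $\mH_0$.

Each $Qh_\alpha$ lies in $\cV(\cC_\alpha)$ for some countable $\cC_\alpha$. Put $\cC_*=\bigcup_\alpha\cC_\alpha$, so that $|\cC_*|\le\kappa$. Let $w\in\cV(\cC)$ be orthogonal to $\cV(\cC_*)$. By pointwise orthogonality, as in the proof of Theorem~\ref{thm:rep}, we have $\langle w,h_\alpha\rangle=\langle w,Qh_\alpha\rangle=0$ almost everywhere, for each $\alpha$. Since $w$ is essentially separably valued, $w=0$. Thus $\cC_*$ spans, and $\fm\le\kappa$.

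Finally, if $L^2(\sF_T)$ is separable, countably many residual martingales are dense among all of them. Then $\fm=\aleph_0$, and $[0,1]^{\aleph_0}$ is isomorphic to $[0,1]$.
\end{proof}

\begin{remark}
Let $\nu=0$. The term with $\mB'$ in \eqref{eq:B} contributes to no state equation. So the states are already driven, on the given space, by the cylindrical martingale $h\mapsto\bar h^\top W+\cI(Q(h-\bar h))$. In \cite[Theorem~5.15]{K}, the ambient filtration may exceed the generated one, but the assignment is assumed to be $2$-approximable on all its relaxed controls. Condition (C1) then persists in the ambient filtration by \cite[Lemma~5.4]{K}, so Theorem~\ref{thm:rep} can be applied there. This gives the representation of~\cite{K} without its separability hypothesis, with $[0,1]^\fm$ in place of $[0,1]$.
\end{remark}

Large label spaces cannot be avoided.

\begin{example}
Let $\kappa$ be infinite, and let $\bF$ carry a labeled noise over $[0,1]^\kappa$. For $\alpha<\kappa$, put $h_\alpha(r)=(1_{[0,1/2]}(r_\alpha)-\frac12)\epsilon_1$. Let $\pi^\alpha_t(r)=\pi^{[0,1/2]}(r_\alpha)$ for $t\le T/2$. Afterwards, let $\pi^\alpha$ equal $\ma_1$ or $\ma_0$ according to the sign of $\mB_{T/2}(h_\alpha)$. The induced relaxed controls $\rho^\alpha$ are distinct. Parametrize every other element of $\cQ(\bF)$ through the coordinate $r_0$, and define the states by \eqref{eq:labeled}. This assignment is finitely approximable. For $\alpha\ne0$, the martingale $\mathring L^{\rho^\alpha,\chi}=\mB_{\cdot\wedge T/2}(h_\alpha)$ has zero covariation with the residual martingales of all other controls. Every spanning class therefore contains these $\rho^\alpha$, and $\fm=\kappa$.
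\end{example}

\section{Approximation of families of bounded size}\label{sec:6}

Pairs suffice in Theorem~\ref{thm:param}. We now determine when families of bounded size suffice in Theorem~\ref{thm:ordinary}. All assignments in this section are defined on the full class $\cQ(\bF)$.

\begin{definition}
The jumps are \emph{uninformative} if, for every sequence of events $G_j\in\sG_{\tau_j}$, there is a $\bG$-predictable process $H$ with $H_{\tau_j}=1_{G_j}$ almost surely for all $j$. Otherwise they are \emph{informative}.
\end{definition}

\begin{theorem}\label{thm:order}
Fix the ground basis, the action space, and $k\ge2$. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On every extension, every $k$-approximable assignment is $(k+1)$-approximable.
\item On every extension, every $k$-approximable assignment is finitely approximable, and so has the representation of Theorem~\ref{thm:ordinary}.
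\item We have $k\ge3$ and $\nu\ne0$, and the jumps are uninformative.
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(a) is clear. Propositions~\ref{prop:brownian} and~\ref{prop:jumps} give (a)$\Rightarrow$(c), and Proposition~\ref{prop:collapse} gives (c)$\Rightarrow$(b).

\begin{remark}
Suppose that $\nu$ charges both a set $B$ and its complement. Then the jumps are informative. Indeed, $H_{\tau_j}=1_B(e_j)$ for all $j$ would force $H_t=1_B(e)$ for $\oP\otimes\nu$-almost all $(\omega,t,e)$. Conversely, let $\nu\ne0$ be concentrated at one point, and let $\bG$ be generated by $(W,N)$. By martingale representation, the compensated process $1_{G_j}1_{[\tau_j,T]}$ has the form $H^j\bullet\widetilde N$. With $0=\tau_0<\tau_1<\cdots$, the process $H=\sum_jH^j1_{(\tau_{j-1},\tau_j]}$ shows that the jumps are uninformative.
\end{remark}

\subsection{Brownian noise}

\begin{proposition}\label{prop:brownian}
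Let $\nu=0$ and $k\ge2$. On an extension by countably many independent Brownian motions, there is a $k$-approximable assignment that is not $(k+1)$-approximable. It can be chosen continuous: if $\int_0^T\cW_2(\rho^n_t,\rho_t)^2\,\di t\to0$ in probability, then $Y^{\rho^n;\mS}\to Y^{\rho;\mS}$ uniformly in probability.
\end{proposition}

\begin{proof}
By Blackwell and Dubins~\cite{BD}, there are maps $\Phi_\mu:[0,1]\to\mA$ with law $\mu$, one for each probability measure $\mu$ on $\mA$, such that $\Phi_{\mu_n}\to\Phi_\mu$ in measure whenever $\mu_n\to\mu$ narrowly. We choose a jointly Borel version. Put $C_p=\{\Phi_{\beta_p}=\ma_1\}$.

\step{Step 1. Covariances realizable on $k$ variables.}
Let $\psi$ be the indicator of $C_{1/k}$, centered and normalized in $L^2[0,1]$, and let $H'=\{1,\psi\}^\perp$. Let $y_0,\dots,y_k\in\bR^k$ be the vertices of a regular simplex on the unit sphere. Thus $\sum_iy_i=0$, and $y_i^\top y_{i'}=-1/k$ for $i\ne i'$. Define isometries
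\[
T_i:L^2[0,1]\longrightarrow\mG:=\bR\oplus\bR^k\oplus(H')^{k+1},\qquad0\le i\le k,
\]
by sending $1$ to $1\in\bR$, $\psi$ to $y_i$, and $H'$ identically to its $i$th copy. For $i\ne i'$,
\[
\langle T_if,T_{i'}f'\rangle=\bar f\bar f'-\tfrac1k\langle f,\psi\rangle\langle f',\psi\rangle .
\]

Draw $k$ bits as follows. With probability $(k-1)/k$, exactly one bit equals $1$, and its position is uniform. Otherwise the bits are independent with mean $1/k$. The pairwise correlation is $-1/(k-1)$ in the first case and $0$ in the second, hence $-1/k$ overall. Given the bits, draw independent points, each uniform on $C_{1/k}$ if its bit is $1$ and on the complement otherwise. This gives, for every proper subset $J$ of $\{0,\dots,k\}$, uniform variables $(R^J_i)_{i\in J}$ with
\begin{equation}\label{eq:local}
E[f(R^J_i)f'(R^J_{i'})]=\langle T_if,T_{i'}f'\rangle,\qquad i,i'\in J .
\end{equation}

Choose distinct $p_0,\dots,p_k\in(0,1)$ such that
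\begin{equation}\label{eq:gap}
\Big\|\sum_{i=0}^kT_i(1_{C_{p_i}}-p_i)\Big\|<\dist\Big(\sum_{i=0}^kp_i,\ \mathbb Z\Big).
\end{equation}
This is possible by continuity, because the two sides are $0$ and $1/k$ when all $p_i=1/k$.

\step{Step 2. The assignment.}
Choose a continuous $w:[0,1]\to[0,k]$ with $w(p_i)=i$. For $s\in[0,1)$, put $\iota(\mu,s)=\lfloor w(\mu(\chi))+s\rfloor$. Define isometries
\[
T^\mu:L^2(\mu)\longrightarrow\mG':=L^2([0,1);\mG),\qquad(T^\mu g)(s)=T_{\iota(\mu,s)}(g\circ\Phi_\mu).
\]
They all send $1$ to the same unit vector $\mathbf 1$. Adjoin cylindrical Brownian motions $\mB^1,\dots,\mB^d$ in $\mG'$ with $\mB^l(\mathbf1)=W^l$, whose restrictions to $\mathbf1^\perp$ are independent of each other and of $\sG_T$. Let $\bF$ be generated by them and $\bG$. Define $Y^{\rho;\mS}$ as the solution of
\[
\di Y_t=\rho_t\big(b(t,Y_t,\cdot)\big)\,\di t+\sum_{l=1}^d\big\langle T^{\rho_t}\sigma_l(t,Y_t,\cdot),\di\mB^l_t\big\rangle,\qquad Y_0=x_0,
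\]
where $\sigma_l$ is the $l$th column of $\sigma$ and $T^{\rho_t}$ acts entrywise. The coefficients are Lipschitz in the state. So the solution exists, is unique, and respects direct sums.

For Lipschitz $g$, the map $\mu\mapsto T^\mu g$ is $\cW_2$-continuous. Indeed, $g\circ\Phi_{\mu_n}$ converges in measure with convergent $L^2$-norms, and $\iota(\mu_n,\cdot)$ converges almost everywhere. Let $\rho^n\to\rho$ as in the statement. By linear growth and Vitali's theorem along almost surely convergent subsequences,
\[
\int_0^T\big\|(T^{\rho^n_t}-T^{\rho_t})\sigma_l(t,Y^{\rho;\mS}_t,\cdot)\big\|^2\,\di t\longrightarrow0\quad\text{in probability}.
\]
The stopping argument of Proposition~\ref{prop:wellposed} now gives the asserted continuity.

\step{Step 3. Families of $k$ inputs.}
Given measures $\mu_1,\dots,\mu_k$, the set $J(s)=\{\iota(\mu_l,s):1\le l\le k\}$ is a proper subset of $\{0,\dots,k\}$. Define
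\[
\lambda(\mu_1,\dots,\mu_k)=\int_0^1\Law\Big(\big(\Phi_{\mu_l}(R^{J(s)}_{\iota(\mu_l,s)})\big)_{l\le k}\Big)\,\di s .
\]
This is a Borel function of $(\mu_1,\dots,\mu_k)$, with marginals $\mu_l$. By \eqref{eq:local},
\[
\int g(a_l)g'(a_{l'})\,\di\lambda=\langle T^{\mu_l}g,T^{\mu_{l'}}g'\rangle,\qquad\mu_l(g)=\langle T^{\mu_l}g,\mathbf1\rangle .
\]
So the stacked state of any $k$ inputs has the characteristics of the kernel $\lambda(\rho^1_t,\dots,\rho^k_t)$. By Corollary~\ref{cor:char}, these inputs are approximable.

\step{Step 4. A family of $k+1$ inputs.}
Consider the inputs $(\beta_{p_i},\mP(\chi,\epsilon_1))$, $0\le i\le k$, with states $Y^i$. Since $\iota(\beta_{p_i},\cdot)=i$, the quadratic variation of $\sum_i(Y^i-p_iW^1)$ has as its density the square of the left side of \eqref{eq:gap}. Suppose the family were approximable. By Lemmas~\ref{lem:kernel} and~\ref{lem:char}, this density would be the variance of $\sum_i\chi(a_i)$ under some joint law with marginals $\beta_{p_i}$. That sum is integer-valued with mean $\sum_ip_i$. Its variance is therefore at least the square of the right side of \eqref{eq:gap}, a contradiction.
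\end{proof}

\subsection{Counterexamples with jumps}

\begin{proposition}\label{prop:jumps}
Let $\nu\ne0$. On some extension there is a $k$-approximable assignment that is not $(k+1)$-approximable, provided that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $k\ge2$ and the jumps are informative, or
\item $k=2$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a), let $n=k$, $\bF^0=\bG$ and $\varepsilon_j=1_{G_j}$, where the events $G_j$ witness that the jumps are informative. In case (b), let $n=1$, and let $\bF^0$ be $\bG$ enlarged at time zero by fair signs $\varepsilon_j$, independent of each other and of $\sG_T$.

In both cases, take $\Lambda=[0,1]^{\{0,\dots,k\}}$ and distinct $p_0,\dots,p_n\in(0,1)$. Put
\[
q(r)=\prod_{i=0}^n\big(1_{[0,p_i]}(r_i)-p_i\big).
\]
Let $\bF$ be the standard extension of $\bF^0$, and form $\mB$ from $W$ and $\mB'$. Choose $R_j$, as a fixed function of $(\varepsilon_j,U_j)$, with conditional density $1+\varepsilon_jq$ given $\varepsilon_j$. By Lemma~\ref{lem:extension}, this is also its density given $\sD_j^\bF$. Integrating out any one of $r_0,\dots,r_n$ removes $q$. So every set of coordinates that does not contain $\{0,\dots,n\}$ carries a labeled noise in $\bF$.

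For $i\le n$, define the states of $\beta_{p_i}$ by \eqref{eq:labeled}, with parametrization $\pi^{[0,p_i]}$ and the noise of coordinate $i$. For every other relaxed control, use a fixed parametrization and the noise of coordinate $k$.

Any $k$ inputs use at most $k$ coordinates. By Theorem~\ref{thm:approx} they are approximable, except possibly in case (b) when the two controls are $\beta_{p_0}$ and $\beta_{p_1}$. In that case, the $R_j$ are independent and uniform, and independent of $\sG_T$ and $\mB'$, because the signs are fair. So $(\mB,(R_j))$ is a labeled noise in the smaller filtration generated by $\bG$, $\mB'$ and the $R_j1_{[\tau_j,T]}$. Both controls are deterministic, and Theorem~\ref{thm:approx} applies in that filtration. Hence the assignment is $k$-approximable.

Now consider the inputs $(\beta_{p_i},\mP(\chi,\epsilon_1)\oplus\mP(\chi,v_*))$, $i\le n$. In case (b), add an input whose control encodes $\{\varepsilon_{j_0}=1\}$ at time zero, for some fixed $j_0$. Suppose that these $k+1$ inputs are approximable. Take $\lambda$ and $\bF'\subset\bF$ from Lemma~\ref{lem:kernel}, and put $H'_t=\int\prod_{i\le n}(\chi(a_i)-p_i)\,\lambda_t(\di a)$. The second component of the $i$th state jumps by $v_*(e_j)1_{[0,p_i]}(R_{j,i})$ at $\tau_j$. Hence (C2) gives
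\begin{equation}\label{eq:parity}
H'_{\tau_j}=E[q(R_j)\mid\sD^{\bF'}_j]=E[\varepsilon_j\mid\sD_j^{\bF'}]\int_\Lambda q^2\,\di r .
\end{equation}

In case (a), the right side is $1_{G_j}\int q^2\,\di r$. For every bounded $\bF$-predictable $H'$, there is a $\bG$-predictable $H$ with $E[H'_{\tau_j}\mid\sG_T]=H_{\tau_j}$ for all $j$. Indeed, for $H'=1_F1_{(s,T]}$ with $F\in\sF_s$, immersion allows us to take $H=P[F\mid\sG_s]1_{(s,T]}$, and a monotone class argument gives the general case. Thus $H_{\tau_j}/\int q^2\,\di r=1_{G_j}$ for all $j$, contrary to the choice of the $G_j$.

In case (b), the first components of the two states have covariation $p_0p_1t$. By (C1), $H'=0$ almost everywhere, so $H'_{\tau_{j_0}}=0$. But $\varepsilon_{j_0}$ is $\sF'_0$-measurable, so the right side of \eqref{eq:parity} does not vanish for $j=j_0$. This is again a contradiction.
\end{proof}

\subsection{Uninformative jumps}

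\begin{proposition}\label{prop:collapse}
If $\nu\ne0$ and the jumps are uninformative, then every $3$-approximable assignment is finitely approximable.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:coupling}(b), every class of at most two controls has an admissible coupling in $\bF$. Write $\gamma^{\rho,\rho'}$ for the resulting kernel on $\mA^2$.

\step{Step 1. The action at a jump.}
Choose bounded Lipschitz functions $g_l$, $l\ge1$, that separate the points of $\mA$. The map $g=(g_l)$ is a Borel isomorphism of $\mA$ onto a Borel subset of $\bR^{\mathbb N}$. Apply (C2) to direct sums of the probes $\mP(g_l,v_*)$. It shows that
\[
\big(\Delta Y^{\rho;\mP(g_l,v_*)}_{\tau_j}/v_*(e_j)\big)_{l\ge1}
\]
has conditional law $g_\#\rho_{\tau_j}$ given $\sD_j$. This sequence therefore equals $g(A^\rho_j)$ for an $\mA$-valued variable $A^\rho_j$. Adding any system $\mS$ to the direct sums, and then using two controls, gives
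\begin{equation}\label{eq:action}
\Delta Y^{\rho;\mS}_{\tau_j}=c(\tau_j,Y^{\rho;\mS}_{\tau_j-},A^\rho_j,e_j),\qquad\Law(A^\rho_j,A^{\rho'}_j\mid\sD_j)=\gamma^{\rho,\rho'}_{\tau_j}.
\end{equation}

\step{Step 2. A predictable joint law.}
Uninformativeness has two consequences. First, $\sG_{\tau_j}\subset\sF_{\tau_j-}$, so $\sD_j=\sF_{\tau_j-}$. Every Polish-valued $\sD_j$-measurable variable is then the value at $\tau_j$ of an $\bF$-predictable process. Second, for each $j$ there is a predictable set $\Gamma_j$ that almost surely contains $\tau_j$ and no other $\tau_l$. To see this, take $G_j=\Omega$ and all other events empty. We may make the $\Gamma_j$ disjoint.

Let $I\subset\cQ(\bF)$ be finite. Pasting along the $\Gamma_j$ gives an $\bF$-predictable kernel $\lambda$ on $\mA^I$ with
\[
\lambda_{\tau_j}=\Law\big((A^\rho_j)_{\rho\in I}\mid\sD_j\big)\qquad\text{for all }j .
\]
At every $\tau_j$, its one- and two-dimensional marginals agree with $\rho$ and $\gamma^{\rho,\rho'}$. Since $\nu\ne0$, they agree $\oP$-almost everywhere.

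\step{Step 3. Approximation.}
Take any systems $(\mS^\rho)_{\rho\in I}$ and stack the states. Condition (C1) involves only the one- and two-dimensional marginals of the kernel, so it holds for $\lambda$. Condition (C2) follows from \eqref{eq:action} and the definition of $\lambda$. By Corollary~\ref{cor:char}, the family is approximable. Families with repeated controls reduce to this case through direct sums.
\end{proof}

\section{Conclusion}\label{sec:7}

With or without jumps, joint approximation by strict controls characterizes the labeled dynamics \eqref{eq:labeled}. For parametrized controls, pairs suffice (Theorem~\ref{thm:param}). For ordinary relaxed controls, finite-family approximation is necessary and sufficient, and separability only governs the size of the label space (Theorem~\ref{thm:ordinary}). In that setting pairs never suffice. Triples suffice when jumps are present and uninformative, and in every other case no bounded family size does (Theorem~\ref{thm:order}).

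We have kept the Lipschitz assumptions of~\cite{K} and taken the jump coefficients in $L^2(\nu)$. The Brownian component is needed in Step~4 of the proof of Theorem~\ref{thm:approx} and in the definition of $\fm$, and we make no claim for $d=0$.

\end{document}
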